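# Complex contact manifolds with a large torus action: beyond the projective case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druel classified the smooth projective toric varieties that carry a contact structure. We classify all compact connected complex contact manifolds of dimension $2n+1$ with an effective contact action of $(\mathbb C^*)^{n+1}$ having a fixed point. No projectivity or Kähler hypothesis is made. The classification produces, in every odd dimension at least 3, infinitely many smooth complete rational contact varieties that are neither adjoint varieties nor projectivized cotangent bundles. This answers negatively a question of Frantzen–Peternell and Buczyński–Peternell. We also remove the projectivity hypothesis from Druel's theorem itself.

## 1. Introduction

A *contact structure* on a complex manifold $X$ of dimension $2n+1$, $n\ge1$, is a holomorphic subbundle $D\subset T_X$ that is locally the kernel of a 1-form $\theta$ with $\theta\wedge(d\theta)^n$ nowhere zero. With $L=T_X/D$ one has $-K_X=(n+1)L$. The standard compact examples are the adjoint varieties of simple Lie algebras and the bundles $\mathbb P(T^*Y)$ of cotangent lines.

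### Known results

Druel [Dr] proved that a smooth *projective* toric contact variety is $\mathbb P^{2n+1}$ or $\mathbb P(T^*(\mathbb P^1)^{n+1})$. Since then the following has been shown.

- A projective contact manifold is either Fano with $b_2=1$ or of the form $\mathbb P(T^*Y)$ (Kebekus–Peternell–Sommese–Wiśniewski [KPSW] and Demailly [De]).
- Contact Fano manifolds with large torus actions were studied in [BWW, ORSW]. Recent preprints of OpenAI [OAI] and Hu–Liu–Wan [HLW] prove that every contact Fano manifold is an adjoint variety; see also [Fu].
- A non-projective compact Kähler contact manifold is of the form $\mathbb P(T^*Y)$ (J. Liu [Li]). The almost homogeneous case is due to Peternell–Schrack [PS].

So every compact Kähler contact manifold is standard. Frantzen–Peternell [FP] and Buczyński–Peternell [BP] raised the question whether this remains true in Fujiki's class $\mathcal C$, which contains all smooth complete varieties. They proved it for threefolds that are not rationally connected [FP] and for threefolds with $b_2=1$ [BP]. Outside class $\mathcal C$ there are classical further examples, such as the Iwasawa manifold.

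### New results

Let $N$ be a lattice of rank $n+1$, let $M$ be its dual, and put $T=N\otimes\mathbb C^*$. A *unit cube* is a set
$$Q=p+[0,1]u_1+\dots+[0,1]u_n\subset N_{\mathbb R},$$
where $(p,u_1,\dots,u_n)$ is a basis of $N$. A *cubical fan* is a complete fan $\Sigma$ whose maximal cones are cones over unit cubes.

The vertices of a unit cube are the primitive generators of its cone. Hence the cubes of $\Sigma$ meet along common faces, and their union $S$ is an $n$-sphere. Let $E$ be the set of edge vectors of $S$, with one representative chosen from each pair $\pm e$. These vectors are primitive, hence pairwise non-proportional.

For an edge path $\gamma$ in $S$, let $d_e(\gamma)$ be the number of steps equal to $e$ minus the number equal to $-e$. We call $\Sigma$ *admissible* if the following two conditions hold.

**(A1)** For every closed edge path $\gamma$, all $d_e(\gamma)$ vanish.

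**(A2)** For every edge path $\gamma$ and every proper linear subspace $V\subset N_{\mathbb R}$, if $\sum_{e\in E\cap V}d_e(\gamma)\,e=0$, then $d_e(\gamma)=0$ for all $e\in E\cap V$.

For $n\ge2$, (A1) is automatic, since $S$ is simply connected and its 2-cells are parallelograms. For $n=1$, (A2) is automatic.

**Theorem A.** *There is a bijection $\Sigma\mapsto X(\Sigma)$ between*

- *admissible cubical fans in $N_{\mathbb R}$, and*
- *compact connected complex contact manifolds of dimension $2n+1$ with an effective holomorphic $T$-action that preserves the contact structure and has a fixed point, up to equivariant contact isomorphism.*

*Each $X(\Sigma)$ is a smooth complete algebraic variety. It is covered by invariant Zariski open copies of $\mathbb A^{2n+1}$, one for each cube, each containing exactly one fixed point.*

A fixed point exists automatically if the Euler characteristic is non-zero, or if the variety and the action are algebraic.

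For $n=1$, the admissible fans are the smooth complete plane fans, with cyclically ordered generators $v_i$, for which the multiset $\{v_{i+1}-v_i\}$ is invariant under $-1$. In particular, every centrally symmetric smooth complete plane fan gives a contact threefold.

**Theorem B.** *For all $n\ge1$ and $r\ge3$ there is a smooth, complete, rational, simply connected contact variety $X_{n,r}$ of dimension $2n+1$ and Euler characteristic $(n+1)(rn+2)$ which is not Kähler and is not a $\mathbb P^n$-bundle over any complex manifold. In particular it is neither an adjoint variety nor of the form $\mathbb P(T^*Y)$.*

To my knowledge these are the first non-standard contact manifolds in class $\mathcal C$. They show that the Kähler classification fails for complete varieties. For toric varieties it nevertheless holds.

**Theorem C.** *A smooth complete toric variety of dimension $2n+1$ with a contact structure is isomorphic to $\mathbb P^{2n+1}$ or to $\mathbb P(T^*(\mathbb P^1)^{n+1})$.*

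In Theorem C the contact structure is not assumed to be related to the torus action. Both varieties also occur in Theorem A, which needs only a torus of dimension $n+1$ instead of $2n+1$.

**Sources of ideas.** Propagating charts from one fixed point along invariant curves follows Ishida–Karshon [IK]. Cubical fans are non-convex relatives of the zonotopal tilings of Arbo–Proudfoot [AP], and (A2) resembles the separation condition of Galashin–Postnikov [GP]. The polyhedra of §2 are modelled on divisorial fans [AHS]. The examples were suggested by the twistor spaces of the metrics of LeBrun [Le] and Joyce [Jo], and by the Einstein metrics of Calderbank–Pedersen [CP]. No result of these papers is used in the proofs.

**Notation.** Any vertex of a unit cube can serve as $p$, by replacing $(p,u_i)$ with $(p+u_i,-u_i)$. We call $(p,u_1,\dots,u_n)$ the *frame* of $Q$ at $p$, and write $(\ell,\alpha_1,\dots,\alpha_n)$ for its dual basis. For $t\in T$ and $m\in M$, the value of the character $m$ at $t$ is $t^m$. For $v\in N$ and a non-zero number or function $f$, we put $f^v=v\otimes f$, so that $(f^v)^m=f^{\langle m,v\rangle}$.

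## 2. Two lemmas on cubical fans

Let $\Sigma$ satisfy (A1), and fix a vertex $p_0$. For a vertex $p$ put $a_e(p)=d_e(\gamma)$, where $\gamma$ is any edge path from $p_0$ to $p$. Then
$$p=p_0+\sum_e a_e(p)\,e. \tag{1}$$
The function $a_e$ extends to a function on $S$ that is affine on each cube. At $q=p+\sum q_iu_i\in Q$ it equals $a_e(p)\pm q_i$ if $u_i=\pm e$, and it equals $a_e(p)$ if $e$ is not an edge direction of $Q$.

Call $\lambda:E\to\mathbb R_{\ge0}$ *thin* if its support does not span $N_{\mathbb R}$. Put $\lambda_{-e}=\lambda_e$, and define
$$\Phi_\lambda(q)=\sum_{e\in E}\lambda_e a_e(q)\,e,\qquad F_\lambda(q,\tau)=\Phi_\lambda(q)+\tau q\qquad(q\in S,\ \tau\ge0).$$
The image of $Q\times[0,\infty)$ under $F_\lambda$ is the full-dimensional polyhedron
$$\Pi_Q^\lambda=\Big\{\Phi_\lambda(p)+\tau p+\sum\xi_iu_i\ :\ \tau\ge0,\ \ 0\le\xi_i\le\tau+\lambda_{u_i}\Big\}. \tag{2}$$
Here $\xi_i=(\tau+\lambda_{u_i})q_i$.

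**Lemma 1.** *If $\lambda$ is thin, the polyhedra $\Pi^\lambda_Q$ cover $N_{\mathbb R}$ and have disjoint interiors. Moreover, if $F_\lambda(q,\tau)=F_\lambda(q',\tau')$ and $\tau>0$, then $(q,\tau)=(q',\tau')$.*

*Proof.* Write $F=F_\lambda$. Orient $S\times(0,\infty)$ by the homeomorphism $F_0$ onto $N_{\mathbb R}\setminus\{0\}$. On each $Q\times(0,\infty)$ the map $F$ is injective. Its Jacobian relative to $F_0$ is $\prod_i\big((\tau+\lambda_{u_i})/\tau\big)$, which is positive. Since $F-F_0$ is bounded, $F$ is proper on $S\times[0,\infty)$.

The compact set $\Phi_\lambda(S)$ lies in a hyperplane, so its complement $W$ is connected and dense. The proper map $F^{-1}(W)\to W$ therefore has a degree. This degree is 1, as the homotopy $F_{s\lambda}$, $0\le s\le1$, shows over a distant point. Since $F$ has closed image, it is surjective.

Call a point *generic* if it lies on the boundary of no $\Pi_Q^\lambda$. All preimages of a generic point count positively, so it has exactly one. This proves the first assertion.

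Next, $F$ is open on $S\times(0,\infty)$. Indeed, its fibres there are finite, so a point $b$ has arbitrarily small closed ball neighbourhoods $B$ with $F(b)\notin F(\partial B)$. The degree of $F|_B$ is constant on a small ball $W'$ around $F(b)$. It is positive, because $F(B)\cap W'$ contains generic points. Hence $W'\subset F(B)$.

Finally, suppose $F(b)=F(b')$ with $b\ne b'$ and $b\in S\times(0,\infty)$. By openness there are disjoint neighbourhoods $B,B'$ of $b,b'$ with $F(B')\subset F(B)$. The set $F(B')$ has non-empty interior, so some generic point has two preimages. This is a contradiction. ∎

**Lemma 2.** *Let $\Sigma$ be admissible and $\lambda$ thin. If $\Phi_\lambda(q)=\Phi_\lambda(q')$, then $a_e(q)=a_e(q')$ whenever $\lambda_e>0$.*

*Proof.* Suppose that $C=\{e:\lambda_e>0,\ a_e(q)\ne a_e(q')\}$ is non-empty. Its span $V$ is a proper subspace. The vectors $(a_e(q')-a_e(q))e$, $e\in C$, satisfy a linear relation with all coefficients positive.

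On a cube, the functions $a_e$ can be rounded up or down independently by moving to a vertex. So there are vertices $p,p'$ such that $d_e:=a_e(p')-a_e(p)$ has the same sign as $a_e(q')-a_e(q)$ for all $e\in C$. The vectors $d_ee$, $e\in C$, still satisfy a positive relation. Hence every vector of $V$ is a combination of them with positive coefficients. It follows that there is a thin $\rho$, with support exactly $E\cap V$, such that $\sum\rho_ed_ee=0$. That is,
$$\Phi_\rho(p)=\Phi_\rho(p').$$

Let $\mathbf 1$ be the indicator function of $E\cap V$. Let $\mathcal Q$ be the set of cubes having a vertex $o$ with $a_e(o)=a_e(p)$ for all $e\in E\cap V$.

Suppose the lattice point $\Phi_{\mathbf 1}(p)$ lies in $\Pi^{\mathbf 1}_Q$. By Lemma 1 it lies in $\Phi_{\mathbf 1}(Q)$, whose only lattice points are images of vertices of $Q$. By (A2), $Q\in\mathcal Q$. Thus the polyhedra $\Pi_Q^{\mathbf 1}$, $Q\in\mathcal Q$, cover a neighbourhood of $\Phi_{\mathbf 1}(p)$.

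For $Q\in\mathcal Q$, use the frame at $o$ in (2). The tangent cone of $\Pi_Q^{\mathbf 1}$ at $\Phi_{\mathbf 1}(p)$ and that of $\Pi_Q^\rho$ at $\Phi_\rho(p)$ are both
$$\{\tau\ge0,\quad \xi_i\ge0\text{ for all }i,\quad \xi_i\le\tau\text{ when }u_i\notin V\}.$$
So the polyhedra $\Pi^\rho_Q$, $Q\in\mathcal Q$, cover a neighbourhood of $\Phi_\rho(p)=\Phi_\rho(p')$.

Let $Q'$ be a cube containing $p'$. Then $\Pi^\rho_{Q'}$ contains this point, and disjointness of interiors forces $Q'\in\mathcal Q$. Hence $a_e$ is non-constant on $Q'$ for every $e\in C$. So $C$ consists of edge directions of $Q'$ and is linearly independent, a contradiction. ∎

## 3. Construction of $X(\Sigma)$

Let $\Sigma$ be admissible. Let $K$ be the function field of $T\times\mathbb P(M_{\mathbb C})$, with coordinates $(t,[\mu])$. For $v\in N$ put $\mu_v=\langle\mu,v\rangle$. For each vertex $p$ define
$$t_p=t\cdot\mu_p^{\,p}\,\mu_{p_0}^{-p_0}\prod_{e\in E}\mu_e^{-a_e(p)e}. \tag{3}$$
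By (1) this is homogeneous of degree 0 in $\mu$, so it belongs to $N\otimes K^*$.

### The charts

For a cube $Q$ with a frame at $p$, put
$$z=t_p^{\ell},\qquad x_i=t_p^{\alpha_i},\qquad y_i=\frac{\mu_{u_i}}{\mu_p}\,\frac z{x_i}. \tag{4}$$
These $2n+1$ functions generate $K$, so $A_Q=\mathbb C[z,x,y]$ is a polynomial ring. Their $T$-weights are $\ell$, $\alpha_i$ and $\ell-\alpha_i$. Note that
$$z\mu_v/\mu_p\in A_Q\qquad\text{for all }v\in N, \tag{5}$$
because this function is a linear combination of $z$ and the $x_iy_i$. On $U_Q=\operatorname{Spec}A_Q$ we have the contact form
$$\theta_Q=dz+\sum y_i\,dx_i=\frac z{\mu_p}\,\langle\mu,\,d\log t_p\rangle. \tag{6}$$

Along an edge from $p$ to $p+u$, formula (3) gives
$$t_{p+u}=t_p\cdot\mu_{p+u}^{\,p+u}\,\mu_p^{-p}\,(\pm\mu_u)^{-u}. \tag{7}$$
Passing from the frame at $p$ to the frame at $p+u_i$ replaces $\alpha_i$ by $\ell-\alpha_i$. By (7), its effect on the coordinates is
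$$(z,x_i,y_i)\longmapsto(z+x_iy_i,\ \pm y_i,\ \mp x_i), \tag{8}$$
with the other coordinates unchanged. So $A_Q$ and $\theta_Q$ do not depend on the vertex. By (6), cubes sharing a vertex have forms that are proportional over $K$. Hence all the $\theta_Q$ are proportional.

### Gluing

By a valuation we mean a valuation $\nu:K^*\to\mathbb Z$ that is trivial on $\mathbb C^*$. Its ring is $\mathcal O_\nu$. We use the following standard form of the valuative criteria.

**Lemma 3.** *Let $A_1,\dots,A_s\subset K$ be finitely generated $\mathbb C$-algebras with fraction field $K$. Suppose that for every valuation $\nu$:*

*(a) some $A_j$ is contained in $\mathcal O_\nu$;*

*(b) all $A_j$ contained in $\mathcal O_\nu$ have the same localization at the centre of $\nu$.*

*Then the $\operatorname{Spec}A_j$ form an open cover of a complete separated variety with function field $K$.*

*Proof.* Let $\Gamma_{jk}\subset\operatorname{Spec}A_j\times\operatorname{Spec}A_k$ be the closure of the graph of the birational identification. Every closed point of $\Gamma_{jk}$ is the centre of a valuation. By (b), both projections induce isomorphisms of local rings there. Being birational, they are open immersions.

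Glue along the $\Gamma_{jk}$; that is, identify points having the same local ring in $K$. The result is separated because each $\Gamma_{jk}$ is closed. If it were not complete, the normalized blow-up of the boundary in a Nagata compactification would give a valuation violating (a). ∎

We check the hypotheses for the rings $A_Q$. Fix $\nu$. Choose $v_0\in N\setminus\{0\}$ such that
$$\delta(v):=\nu(\mu_v/\mu_{v_0})\ge0\quad\text{for all }v\in N\setminus\{0\}.$$
By the ultrametric inequality such a $v_0$ exists, every basis of $N$ contains a vector with $\delta=0$, and the vectors with $\delta>0$ span a proper subspace. Thus $\lambda=\delta|_E$ is thin.

Extend $\nu$ to a map $N\otimes K^*\to N$, and put $w=\nu(t)-\delta(p_0)p_0$. By (3),
$$\nu(t_p)=w-\Phi_\lambda(p)+\delta(p)p.$$
Write $w-\Phi_\lambda(p)=\tau p+\sum\xi_iu_i$. Then
$$\nu(z)=\tau+\delta(p),\qquad\nu(x_i)=\xi_i,\qquad\nu(y_i)=\tau+\delta(u_i)-\xi_i. \tag{9}$$
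One of $\delta(p),\delta(u_1),\dots,\delta(u_n)$ is zero, so non-negativity of the numbers (9) implies $\tau\ge0$. Comparing with (2), we get
$$A_Q\subset\mathcal O_\nu\iff w\in\Pi_Q^\lambda.$$
Lemma 1 now gives (a).

For (b), suppose $w=F_\lambda(q,\tau)=F_\lambda(q',\tau')$ with $q\in Q$ and $q'\in Q'$. Let $O,O'$ be the localizations of $A_Q,A_{Q'}$ at the centres of $\nu$. Write $f\sim g$ if $f/g$ is a unit of $O$. We claim that frames of $Q$ and $Q'$, and an integer $k$, can be chosen so that:

1. $u_i=u_i'$ for $i\le k$, and $x_i\sim1$ for $i>k$;
2. $\mu_{p'}/\mu_p\sim1$, and $t_{p'}^m\sim t_p^m$ for all $m\in M$;
3. either $p=p'$ or $z\sim1$.

*Case $\tau>0$.* By Lemma 1, $q=q'$. Take for $p=p'$ a vertex of the smallest face containing $q$, and let $u_1,\dots,u_k$ be the edges of that face at $p$. Then $\xi_i=0$ for $i>k$, and the claim holds.

*Case $\tau=0$.* By Lemmas 1 and 2, $\tau'=0$ and $a_e(q)=a_e(q')$ whenever $\delta(e)>0$. Choose vertices $p\in Q$ and $p'\in Q'$ with
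$$a_e(p)=a_e(p')=\lfloor a_e(q)\rfloor\quad\text{whenever }\delta(e)>0.$$
If $\delta(p)>0$, replace $p$ by $p+u_i$ for some $i$ with $\delta(u_i)=0$, and do the same for $p'$. This keeps the displayed equalities and gives $\delta(p)=\delta(p')=0$.

The vectors $e\in E$ with $\delta(e)>0$ and $a_e(q)\notin\mathbb Z$ belong to both frames. List them as $u_1,\dots,u_k$. For $i>k$ we have $\xi_i=\delta(u_i)q_i=0$. So (9) gives $x_i\sim1$ for $i>k$, and $z\sim1$.

By (5), $\mu_v/\mu_p\sim1$ whenever $\delta(v)=0$. By (3), $t_{p'}/t_p$ is a degree zero monomial in such linear forms $\mu_v$. This proves the claim.

In both cases we obtain
$$t_{p'}^m\sim z^{\langle m,p\rangle}\prod_{i\le k}x_i^{\langle m,u_i\rangle}.$$
Taking $m=\ell'$ and $m=\alpha_j'$ gives $z'\sim z$ and $x_j'\sim x_j$ for all $j$. Therefore
$$y_j'\sim\frac{z\mu_{u_j'}}{\mu_p\,x_j}.$$
For $j\le k$ the right side is $y_j$. For $j>k$ it lies in $O$ by (5). Thus $A_{Q'}\subset O$, and so $O'\subset O$. By symmetry $O=O'$, which proves (b).

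Let $X(\Sigma)$ be the resulting smooth complete variety. The forms $\theta_Q$ are proportional and nowhere zero on their charts, so they define a contact structure. The torus acts effectively and preserves this structure. Its fixed points are the origins of the charts.

The cone over $Q$ is dual to the cone spanned by the weights $\ell,\alpha_i,\ell-\alpha_i$ at the origin of $U_Q$. So the origins are distinct, and $X(\Sigma)$ with its action determines $\Sigma$.

## 4. End of the proof of Theorem A

Let $(X,D)$ be a compact connected contact manifold with a $T$-action as in Theorem A. We show that it is some $X(\Sigma)$, with $\Sigma$ determined by the weights at the fixed points. This also shows that $X(\Sigma)$ does not depend on the choices made in §3.

### Step 1. The chart at a fixed point

Let $P$ be a fixed point, and let $\ell$ be the weight of $L_P$. The pairing $\Lambda^2D_P\to L_P$ is equivariant and non-degenerate. So the weights of $T_PX$ have the form $\ell,\alpha_i,\ell-\alpha_i$, with $1\le i\le n$.

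The maximal compact subgroup $T_c\subset T$ acts effectively and is holomorphically linearizable near $P$. Hence the weights generate $M$, and $(\ell,\alpha_1,\dots,\alpha_n)$ is a basis. Its dual basis $(p,u_1,\dots,u_n)$ defines a unit cube $Q_P$. The cone $\sigma_P$ over $Q_P$ is dual to the cone spanned by the weights.

The cocharacter $v=2p+\sum u_i$ is positive on all the weights. Let $\psi_0$ be a $T_c$-equivariant chart from a polydisc in $T_PX$ to $X$. It intertwines the holomorphic vector fields of $T$, so it commutes with $s^v$ for $0<|s|\le1$. The formula
$$\psi(x)=s^{-v}\,\psi_0(s^vx),\qquad |s|\text{ small},$$
extends it to a $T$-equivariant open embedding $\mathbb C^{2n+1}\to X$. Call its image $U_P$.

Averaging over $T_c$ gives a local contact form of weight $\ell$. In linear coordinates $z,x_i,y_i$ of weights $\ell,\alpha_i,\ell-\alpha_i$, its Taylor series must be
$$c\,dz+\sum(b_iy_i\,dx_i+b_i'x_i\,dy_i)=d\Big(cz+\sum b_i'x_iy_i\Big)+\sum(b_i-b_i')y_i\,dx_i.$$
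The contact condition gives $c\ne0$ and $b_i\neq b_i'$. After an equivariant polynomial change of coordinates, $D$ is therefore the kernel of $\theta=dz+\sum y_i\,dx_i$ near $P$. By invariance this holds on all of $U_P$.

We call these *normal coordinates* for $(P,p)$. By weight considerations, they are unique up to scaling and permuting the indices. Substitution (8) gives normal coordinates for the neighbouring vertices of $Q_P$.

For $v\in N$ let $v_X$ be the corresponding vector field. Its image in $L$ is a global section, depending linearly on $v$. These sections define a map $[\mu]$ to $\mathbb P(M_{\mathbb C})$ away from their common zeros. In normal coordinates,
$$\theta(p_X)=z,\qquad\theta((u_i)_X)=x_iy_i.$$
Define a $T$-valued function $t_{P,p}$ by $t_{P,p}^\ell=z$ and $t_{P,p}^{\alpha_i}=x_i$. Then (4) holds, and
$$(t_{P,p},[\mu]):\ \{zx_1\cdots x_n\ne0\}\ \xrightarrow{\ \sim\ }\ T\times\{\mu_p\ne0\}. \tag{10}$$
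By (8), relation (7) holds along the edges of $Q_P$, up to a constant in $T$.

### Step 2. Crossing a facet

Let $R$ be a facet of $Q_P$ and $p$ a vertex of $R$. Order the frame so that $R=p+\sum_{i<n}[0,1]u_i$.

Let $H=\ker\alpha_n\subset T$. The fixed set of $H$ in $U_P$ is the $x_n$-axis. So the component $C$ of $X^H$ through $P$ is a smooth compact curve with a non-trivial $\mathbb C^*$-action having a fixed point. Hence $C\cong\mathbb P^1$. It is the union of the axis and one more fixed point $P'$, and it is everywhere tangent to $D$.

Choose normal coordinates at $P'$ in which $C\setminus\{P\}$ is the $x_n'$-axis. Then $\alpha_n'=-\alpha_n$. The $H$-modules $D_x$ and $L_x$ have constant isomorphism type along $C$. So, after permuting indices and using (8), we may assume
$$\ell'\equiv\ell,\qquad\alpha_i'\equiv\alpha_i\quad(i<n)\pmod{\alpha_n}.$$
Dually, $p'=p$ and $u_i'=u_i$ for $i<n$. Thus $Q_{P'}$ also has the facet $R$, and it lies on the other side of the hyperplane $\alpha_n=0$.

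Now take $v=2p+\sum_{i<n}u_i$. Under $v$, the coordinates $z,y_n$ have weight 2, the coordinates $x_i,y_i$ with $i<n$ have weight 1, and $x_n$ has weight 0. The same is true of the primed coordinates. Since the charts are open and invariant,
$$U_P\cap\{x_n\ne0\}=\Big\{x\in X:\lim_{s\to0}s^vx\in C\setminus\{P,P'\}\Big\}=U_{P'}\cap\{x_n'\ne0\}. \tag{11}$$

Expand holomorphic functions on this set as series that are Laurent in $x_n$. Compare first their $v$-weights and then their $T$-weights. This gives
$$x_n'=c_nx_n^{-1},\qquad x_i'=c_ix_ix_n^{k_i}\quad(i<n),\qquad\theta'=cx_n^k\,\theta,$$
with non-zero constants $c,c_i$ and integers $k,k_i$. Evaluating the last equation on $p_X$ gives $z'=cx_n^kz$. A Laurent monomial in $z,x_1,\dots,x_n$ is determined by its weight, so
$$t_{P',p}=\mathrm{const}\cdot t_{P,p}. \tag{12}$$

### Step 3. An algebraic open subset and its fan

The fixed points are isolated, hence finite in number. Let $\mathcal P$ be the set of those reached from one given fixed point by repeating Step 2. Put $X'=\bigcup_{P\in\mathcal P}U_P$.

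Let $B\subset\mathbb P(M_{\mathbb C})$ be the set where $\mu_v\ne0$ for all vertices and edge vectors $v$ of the cubes $Q_P$, $P\in\mathcal P$. By (11), the set $X^0=U_P\cap[\mu]^{-1}(B)$ does not depend on $P\in\mathcal P$. By (10) and (12), all the charts give it the same algebraic structure, that of $T\times B$. It is Zariski open and dense in each chart.

Let $P,P'\in\mathcal P$ be arbitrary. Since $X$ is Hausdorff, the diagonal copy of $U_P\cap U_{P'}$ is closed in $U_P\times U_{P'}$. It is the closure of the diagonal copy of $X^0$, so it is algebraic. Its two projections are injective and étale, hence open immersions. Thus $X'$ is a separated algebraic variety with the $U_P$ as affine charts.

Let $Z\subset X'$ be the closure of a $T$-orbit in $X^0$. The weights $\alpha_i,\ell-\alpha_i$ generate the semigroup $\sigma_P^\vee\cap M$. Indeed, $a\ell+\sum b_i\alpha_i$ lies in $\sigma_P^\vee$ exactly when $a\ge\sum_{b_i<0}|b_i|$. Hence
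$$Z\cap U_P=\operatorname{Spec}\mathbb C[\sigma_P^\vee\cap M].$$
So $Z$ is a separated normal toric variety, and the $\sigma_P$, $P\in\mathcal P$, are the distinct maximal cones of a fan $\Sigma$. By Step 2, each facet of a maximal cone lies in two maximal cones. So $\Sigma$ is complete, and it is a cubical fan.

### Step 4. Condition (A1)

Any two cubes containing a vertex $p$ are connected through facets containing $p$. By (12), the function $t_{P,p}$ depends only on $p$, up to a constant. Denote it by $t_p$.

Multiplying (7) along a closed edge path $\gamma$ shows that $\prod_e\mu_e^{-d_e(\gamma)e}$ is constant. The linear forms $\mu_e$ are pairwise non-proportional, so all $d_e(\gamma)$ vanish. This is (A1).

Identify the function field of $X'$ with $K$ by $(t_{p_0},[\mu])$. Then (3) holds up to constants. Consequently $\mathbb C[U_P]$ is the ring $A_{Q_P}$ defined by (4), and the contact structure is given by (6).

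### Step 5. Condition (A2)

Let $p,p'$ be vertices, and put $d_e=a_e(p')-a_e(p)$. Let $V$ be a proper subspace with $\sum_{e\in E\cap V}d_ee=0$.

If $p\in V$, some edge vector $u$ at $p$ is not in $V$. Replacing $p$ by $p+u$ does not change $d_e$ for $e\in V$. So we may assume $p\notin V$, and likewise $p'\notin V$.

Choose $b\in M_{\mathbb C}$ vanishing on $V$ but on no vertex or edge vector outside $V$. For general $b'\in M_{\mathbb C}$ and small $s\ne0$, let $x(s)\in X^0$ be the point with $t_p=1$ and $\mu=b+sb'$. By (10) for $p$, the point $x(s)$ has a limit as $s\to0$, and this limit is independent of $b'$.

On the other hand, (3) gives
$$\lim_{s\to0}t_{p'}(x(s))=c(b)\prod_{e\in E\cap V}\langle b',e\rangle^{-d_ee},$$
where $c(b)\in T$ is independent of $b'$. The powers of $s$ cancel because $\sum_{e\in E\cap V}d_ee=0$. By (10) for $p'$ and uniqueness of limits in $X$, this product is independent of $b'$. Hence $d_e=0$ for all $e\in E\cap V$, which is (A2).

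### Step 6. Conclusion

The separated varieties $X'$ and $X(\Sigma)$ are covered by the same affine models $\operatorname{Spec}A_Q$ of $K$. So they are isomorphic, compatibly with the actions and the contact structures. In particular $X'$ is compact. It is also open in the connected manifold $X$, so $X=X'\cong X(\Sigma)$. ∎

## 5. Proof of Theorem B

**Lemma 4.** *If $X(\Sigma)$ is a holomorphic $\mathbb P^n$-bundle, then every cube of $\Sigma$ has a vertex $v$ such that the edges of $S$ issuing from $v$ are linearly independent.*

*Proof.* Let $\pi:X=X(\Sigma)\to Y$ be the bundle. Since $-K_X=(n+1)L$, the bundle $L$ restricts to $\mathcal O(1)$ on the fibres. Since $H^0(\mathbb P^n,\Omega^1(1))=0$, the fibres are tangent to $D$. As in [Dr], the resulting surjection $\pi^*T_Y\to L$ defines a map $X\to\mathbb P(T^*Y)$ over $Y$. It is a linear isomorphism on each fibre, hence an isomorphism.

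By Blanchard's lemma, the action of the connected group $T$ descends to $Y$. The isomorphism is equivariant because $T$ preserves $D$. In particular $T$ acts effectively on $Y$.

Let $P\in X$ be a fixed point. Near $\pi(P)$ there are coordinates $s_0,\dots,s_n$ whose weights form a basis of $M$. Let $w_0,\dots,w_n$ be the dual basis. The fixed points in the fibre are the $[ds_i]$. Near $[ds_i]$ the contact form is $ds_i+\sum_{j\ne i}y_j\,ds_j$, so the corresponding cube is
$$w_i+\sum_{j\ne i}[0,1]w_j.$$
The cones over these $n+1$ cubes fill the cone spanned by the $w_j$. So these are all the cubes at their common vertex $v=\sum w_j$. The edges issuing from $v$ are $-w_0,\dots,-w_n$. ∎

### The fan

Fix $r\ge3$. Let $N$ be generated by $f,b_0,\dots,b_n$ with the single relation
$$b_0+\dots+b_n=(r-2)f. \tag{13}$$
Omitting any one $b_j$ leaves a basis. Hence the following are unit cubes:
$$Q_j^+=f+\sum_{k\ne j}[0,1]b_k,\qquad Q_j^-=-Q_j^+\qquad(0\le j\le n),$$
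$$Q_{i,j,s}=b_i+sf+[0,1]f+\sum_{k\ne i,j}[0,1]b_k\qquad(i\ne j,\ \ s\in\mathbb Z,\ \ 1-r\le s\le0).$$
Call them top, bottom and side cubes. There are $(n+1)(rn+2)$ of them.

Every $v\in N_{\mathbb R}$ can be written uniquely as $hf+\sum c_kb_k$ with $\min c_k=0$. Put $c=\max c_k$. In these coordinates, $v\mapsto-v$ is
$$(c_k,h)\mapsto(c-c_k,\ -h-(r-2)c).$$
The top, bottom and side cubes therefore fill, respectively,
$$\{c\le1,\ h=1\},\qquad\{c\le1,\ h=-1-(r-2)c\},\qquad\{c=1,\ 1-r\le h\le1\}.$$
Their union is the level set $\{g=1\}$ of
$$g=\max\big(c,\ h,\ -h-(r-2)c\big).$$
This function is positively homogeneous, and positive away from 0. So every ray from the origin meets the union exactly once.

In the coordinates $(c_k,h)$, the top and side cubes are cells of the standard unit grid of $\mathbb R^{n+2}$. Hence they meet along common faces. The map $v\mapsto-v$ permutes the side cubes, so the same holds for the bottom and side cubes. Top and bottom cubes are disjoint. We thus obtain a cubical fan $\Sigma_{n,r}$.

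For example, $\Sigma_{1,3}$ is the plane fan with rays $\pm(0,1)$, $\pm(1,1)$, $\pm(1,0)$, $\pm(1,-1)$, $\pm(1,-2)$.

### Admissibility

Condition (A1) is automatic for $n\ge2$, and follows from central symmetry for $n=1$. We may take $E=\{f,b_0,\dots,b_n\}$. Since $r\ne2$, relation (13) involves every element of $E$. So $E\cap V$ is linearly independent for every proper subspace $V$, and (A2) holds.

### Properties

Put $X_{n,r}=X(\Sigma_{n,r})$. It contains $\mathbb A^{2n+1}$ as a Zariski open set, so it is rational and simply connected. Its Euler characteristic is the number of fixed points, $(n+1)(rn+2)$.

Since $r\ge3$, side cubes exist for $s=-2,-1,0$. Hence both $f$ and $-f$ are edges issuing from every vertex of $Q_{i,j,-1}$. By Lemma 4, $X_{n,r}$ is not a $\mathbb P^n$-bundle.

The cubes $Q_{i,j,-1}$ and $Q_{i,j,0}$ share a facet and lie in the same affine hyperplane $\{\ell=1\}$. So $L$ has the same weight at the two fixed points of the corresponding curve $C$ of Step 2. Therefore $L\cdot C=0$, and $X_{n,r}$ is not Fano.

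By [KPSW, De], a projective contact manifold is Fano or of the form $\mathbb P(T^*Y)$. So $X_{n,r}$ is not projective. By Moishezon's theorem, a smooth complete variety that is Kähler is projective. So $X_{n,r}$ is not Kähler. ∎

## 6. Proof of Theorem C

Let $X$ be a smooth complete toric contact variety. The contact structure is algebraic by GAGA. Let $Y$ be the complement of the zero section in $L^{-1}\subset T^*X$. The Liouville form restricts to a 1-form $\vartheta$ on $Y$, and $d\vartheta$ is symplectic.

The variety $Y$ is toric. Let $\Lambda$ be its cocharacter lattice, of rank $2n+2$, and let $\xi\in\Lambda$ be the scaling of the fibres. The lattice of $X$ is $\Lambda/\mathbb Z\xi$, and the cones of $Y$ project bijectively to those of $X$. We identify rays with their primitive generators. The rays of any maximal cone, together with $\xi$, form a basis of $\Lambda$.

### The rays lie on $n+1$ affine lines

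Identify $\Lambda^*_{\mathbb C}$ with the space of invariant 1-forms on the open torus, and write $\vartheta=\sum_m\chi^m\eta_m$ with non-zero $\eta_m\in\Lambda^*_{\mathbb C}$. The form $\vartheta$ has weight one under $\xi$ and vanishes on the fibres. So each term satisfies $m(\xi)=1$ and $\eta_m(\xi)=0$.

Each term is a weight component of $\vartheta$, hence regular on $Y$. So for each ray $v$,
$$m(v)\ge0,\qquad\text{and}\qquad m(v)=0\ \Rightarrow\ \eta_m(v)=0. \tag{14}$$

The form $(d\vartheta)^{n+1}$ is nowhere zero. Therefore it equals $\chi^\kappa$ times an invariant volume form, where $\kappa(v)=1$ for every ray $v$. Now $d\vartheta=\sum\chi^m\,m\wedge\eta_m$. Expanding its top power, we find $m_0,\dots,m_n$ with sum $\kappa$ such that the vectors $m_i,\eta_{m_i}$ form a basis of $\Lambda^*_{\mathbb C}$.

Let $(\xi_i,f_i)$ be the dual basis. Then $\xi=\sum\xi_i$. By (14) and $\sum m_i(v)=1$, every ray has the form
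$$v=\xi_i+cf_i.$$
We call $i$ its *type* and $c$ its *slope*.

A maximal cone has $2n+1$ independent rays, with at most two of each type. So it has one ray of some type, which we call its *single* ray, and two rays of every other type.

### The slopes

Cross the facet opposite a single ray $v$. The new ray $v'\ne v$ must have the same type as $v$, and it is single in the new cone. In particular there are at least two rays of each type, so each plane $W_j=\langle\xi_j,f_j\rangle$ is rational.

Rescale $f_j$ so that it generates $\Lambda\cap W_j\cap\ker m_j$. The $\xi_j$ are the components of $\xi$, so they and all the slopes are now rational. For any ray $w$ of type $j$, the pair $(w,f_j)$ is a basis of $\Lambda\cap W_j$. Hence slopes of the same type differ by integers.

Let $g$ be the index of $\bigoplus_j(\Lambda\cap W_j)$ in $\Lambda$. Every basis of $\Lambda$ has determinant $\pm1/g$ relative to $(\xi_j,f_j)_j$.

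Two rays of type $j$ in one cone form a basis of $\Lambda\cap W_j$, so their slopes differ by 1. Thus the rays of a maximal cone, together with $\xi$, have determinant $\pm c$, where $c$ is the slope of the single ray. So every single ray has slope $\pm1/g$. Applied to $v$ and $v'$, this gives $2/g\in\mathbb Z$, so $g\in\{1,2\}$.

Let $w$ be the ray of type $j$ with the largest slope $c$, and take a maximal cone containing it. If $w$ is not single there, cross the facet opposite the other ray of type $j$, which has slope $c-1$. The hyperplane spanned by this facet and $\xi$ meets $W_j$ in the line through $w$. So a new ray of type $j$ would have slope greater than $c$, which is impossible. Hence $w$ is single in the new cone.

The same argument applies to the smallest slope. Therefore the extreme slopes of every type are $-1/g$ and $1/g$.

### The two cases

If $g=2$, there are exactly two rays of each type. A smooth complete fan of dimension $2n+1$ with $2n+2$ rays is the fan of $\mathbb P^{2n+1}$.

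If $g=1$, then $(\xi_j,f_j)_j$ is a basis of $\Lambda$, and all slopes lie in $\{-1,0,1\}$. Every maximal cone is then one of the $(n+1)2^{n+1}$ cones generated by
$$\xi_j+\varepsilon_jf_j\quad(0\le j\le n),\qquad\xi_j\quad(j\ne i),$$
where $0\le i\le n$ and $\varepsilon_j=\pm1$.

This applies in particular to the toric contact variety $\mathbb P(T^*(\mathbb P^1)^{n+1})$, which is not a projective space. It has $(n+1)2^{n+1}$ fixed points, so its fan contains all these cones. The fan of $X$ is a complete subfan of that fan, so the two are equal. ∎
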